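\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[text={14cm,21cm},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}{\llbracket\gamma\rrbracket}
\DeclareMathOperator{\curl}{curl}

\title[The Muskat problem with contact points]{A short proof of the global estimates for the 2D one-phase Muskat problem with contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}

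\begin{document}

\begin{abstract}
We consider a two-dimensional Darcy flow with gravity and surface tension in a vessel whose vertical walls meet the free surface at two moving contact points. Bocchi, Castro and Gancedo proved global-in-time a priori estimates near equilibrium, for every contact angle in $(0,\pi)$. We give a short and elementary proof of their theorem. It uses the weak formulation, the sine of the inclination of the surface as an unknown, and a single energy identity. No analysis of corner singularities is needed. The proof also gives exponential decay of the full energy and more regularity for the surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study an incompressible fluid that partly fills a two-dimensional vessel, either a porous medium or a Hele-Shaw cell, and lies below a dry region. At time $t$ the fluid occupies
\[
\Omega(t)=\{(x,y)\ |\ x\in\I=(-1,1),\ h_w(x)<y<h(t,x)\}.
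\]
The wall of the vessel is a smooth curve, made of the graph of $h_w$ and the two vertical half-lines above its endpoints. We write $\Gamma(t)$ for the graph of $h(t,\cdot)$ and $\Gamma_w(t)$ for the rest of $\pa\Omega(t)$. With viscosity, permeability and density normalized to one, the velocity $u$ and the pressure $p$ obey Darcy's law,
\begin{equation}\label{darcy}
u=-\nabla p-g(0,1),\qquad \nabla\cdot u=0\qquad\text{in }\Omega(t),
\end{equation}
and the Laplace--Young, kinematic and non-penetration conditions
\begin{equation}\label{bc}
\begin{gathered}
p=-\sigma\Big(\frac{h'}{\sqrt{1+(h')^2}}\Big)',\qquad \pa_th=u\cdot(-h',1)\qquad\text{on }\Gamma(t),\\
u\cdot n=0\qquad\text{on }\Gamma_w(t).
\end{gathered}
\end{equation}
Here $g>0$ is gravity, $\sigma>0$ is the surface tension, $n$ is the outer unit normal, and a prime is an $x$-derivative.

\subsection{Contact points}
The endpoints of $\Gamma(t)$ slide along the walls according to
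\begin{equation}\label{contact}
\pa_th(t,\pm1)=\jump\mp\sigma\frac{h'}{\sqrt{1+(h')^2}}(t,\pm1),
\end{equation}
where $\jump\in(-\sigma,\sigma)$ is the difference between the solid-dry and solid-fluid surface tensions. The equilibrium contact angle is $\arccos(\jump/\sigma)$, and it may take any value in $(0,\pi)$.

We fix a stationary state, that is, $h_s\in C^\infty(\overline\I)$ and $\phi_s\in\R$ such that
\begin{equation}\label{stat}
\sigma z_s'=gh_s+\phi_s,\qquad \sigma z_s(\pm1)=\pm\jump,\qquad\text{where } z_s=\frac{h_s'}{\sqrt{1+(h_s')^2}}.
\end{equation}
As in \cite{BCG}, we assume that $\min h_s>\max h_w$. The stationary fluid domain $\Omega_s$ is Lipschitz, and its boundary is smooth except at the two contact points. Its upper boundary is denoted by $\Gamma$.

\subsection{Main results}
Let $\eta=h-h_s$, and let $\Phi$ be the perturbation of the velocity potential, pulled back to $\Omega_s$ by the map used in \cite{BCG} (see Section \ref{sec-fixed}). Fix $0<\delta<1/2$. The energies and the dissipation of \cite{BCG} are
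\begin{align*}
\E_\parallel&=\sum_{j=0}^2\|\pa_t^j\eta\|_{H^1(\I)}^2,\qquad
\E=\E_\parallel+\|\eta\|^2_{H^{3/2+\delta}(\I)}+\|\pa_t\eta\|^2_{H^{3/2+\delta}(\I)},\\
\D&=\sum_{j=0}^2\Big(\|\pa_t^j\Phi\|^2_{H^1(\Omega_s)}+\sum_\pm(\pa_t^{j+1}\eta)^2(t,\pm1)\Big)+\|\nabla\pa_t\Phi\|^2_{H^1(\Omega_s)}\\
&\qquad+\|\eta\|^2_{H^{5/2}(\I)}+\|\pa_t\eta\|^2_{H^{5/2}(\I)}+\|\pa_t^2\eta\|^2_{H^{3/2+\delta}(\I)}.
\end{align*}
We give a new proof of the following result of Bocchi, Castro and Gancedo \cite[Theorems 1.1 and 8.2]{BCG}.

\begin{theorem}\label{th-intro}
There are $\eps_0,\lambda,C>0$ such that, for any $T>0$, every smooth solution of \eqref{darcy}--\eqref{contact} on $[0,T]$ with $\int_\I\eta=0$ and $\E(0)\le\eps_0$ satisfies
\[
\sup_{t\in[0,T]}\E(t)+\int_0^T\D(t)\,dt\le C\E(0)
\]
and, for all $t\in[0,T]$,
\begin{equation}\label{decay}
\E_\parallel(t)+\int_{\Omega(t)}|u(t)|^2+\sum_\pm(\pa_t\eta)^2(t,\pm1)\le C\E_\parallel(0)e^{-\lambda t}.
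\end{equation}
\end{theorem}

Theorem \ref{th-main} below is a somewhat stronger version, in which all of $\E$ decays exponentially and $\pa_t^2\eta$ is controlled in $L^2_tH^{5/2}$.

\begin{remark}
The statements in \cite{BCG} display \eqref{decay} with a supremum over $[0,T]$ on the left and $e^{-\lambda T}$ on the right. Taking $t=0$ shows that this is a misprint; the inequality proved there is \eqref{decay}. As in \cite{BCG}, the estimates are a priori, and we do not construct solutions.
\end{remark}

\subsection{Previous results and main novelties}
In the absence of contact points, well-posedness of the Muskat problem with surface tension is well understood; see for instance \cite{ES,Ambrose,Nguyen}. For Darcy flow with moving contact points and a small prescribed angle, Kn\"upfer and Masmoudi \cite{KM} proved well-posedness and justified the lubrication approximation.

For viscous fluids in a vessel, with both the contact points and the angles free to move, Guo and Tice obtained global a priori estimates for the Stokes \cite{GT1} and Navier--Stokes \cite{GT2} equations. Solutions were constructed in \cite{ZT,GTWYZ}, and a three-dimensional problem is treated in \cite{GTY}.

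The paper \cite{BCG} carries the Guo--Tice scheme over to Darcy's law, and contains the only proof of Theorem \ref{th-intro} that we know of. That proof expands the curvature around $h_s$ and derives three energy identities, each with a corrected energy. Their error terms are bounded through $H^2$ estimates for a Neumann problem in $\Omega_s$. These rest on Grisvard's description of corner singularities \cite{Grisvard}, a Fredholm index argument and a fixed point. A homogeneous trace theorem is also used.

We keep several ideas from \cite{GT1,BCG}: the flattening map, differentiation in time only, and the use of the Laplace--Young condition to gain regularity for the surface. From \cite{BCG} we also take the reading of the kinematic condition as a Neumann condition, and the identity \eqref{mean} for the mean of the potential. The simplification comes from four changes.
\begin{enumerate}
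\item We differentiate the \emph{weak} formulation in time. The errors in the bulk and on its boundary then form one integral, which contains only first derivatives of the potential. The energy estimate closes without any $H^2$ theory.
\item We use the sine of the inclination of the surface as an unknown. The Laplace--Young condition and the contact law are linear in it, so there is no curvature remainder and no corrected energy. This variable is classical in capillarity \cite{Finn}, and the tangent angle plays a similar role in \cite{HLS,Ambrose}.
\item At each fixed time, each time derivative of the solution is controlled by the next one (Proposition \ref{prop-chain}). Thus $\E$ is comparable to $\|\pa_t^2\eta\|_{H^1}^2$, and one energy identity is enough.
\item The one term of $\D$ with second derivatives of $\Phi$ is recovered afterwards from a stream function. This solves a Dirichlet problem, which we transfer to a square, whatever the contact angle. There we use sine series and Bernstein's classical identity \cite{Bernstein,LU}.
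\end{enumerate}
No result of \cite{BCG} is used. We rely on basic facts about Sobolev spaces, the Lax--Milgram theorem, and two textbook results from \cite{GiT} that are stated where they are needed.

\subsection{General notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on the physical parameters, the vessel, $h_s$, $\delta$, and the cut-off and extension operator fixed in Section \ref{sec-fixed}. They never depend on the solution, on $T$, or on the small parameter $\eps$ below. In integrals and norms over $\I$, a function $\psi$ on $\Omega_s$ stands for its trace $\psi(x,h_s(x))$. We set
\[
\langle f,k\rangle_\pa=f(-1)k(-1)+f(1)k(1),\qquad r=\frac{2}{1-\delta}>2,\qquad X=W^{1,r}(\Omega_s).
\]
For vectors, $(a,b)^\perp=(-b,a)$ and $\curl(a,b)=\pa_xb-\pa_ya$, and $\nabla^\perp v=(\nabla v)^\perp$.

\subsection{Outline of the paper}
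Section \ref{sec-form} sets up the weak formulation, and Section \ref{sec-ED} derives the energy identity. Section \ref{sec-comp} compares energies and dissipations at a fixed time. Section \ref{sec-ell} proves the $H^2$ bounds for the potential, and Section \ref{sec-NL}, which is independent of it, bounds the error in the energy identity. The theorem is proved in Section \ref{sec-main}. Appendix \ref{app} recalls three standard Sobolev estimates.

\section{Potential and fixed-boundary formulations}\label{sec-form}

\subsection{Potential formulation}
Let $\phi=-p-gy$, so that $u=\nabla\phi$, and define
\[
z=\frac{h'}{\sqrt{1+(h')^2}},\qquad q=z-z_s,\qquad G(\tau)=\frac{\tau}{\sqrt{1-\tau^2}}.
\]
Then $h'=G(z)$ and $h_s'=G(z_s)$, and $G$ is smooth on $(-1,1)$ with $G'\ge1$. By Green's formula and \eqref{stat}, the system \eqref{darcy}--\eqref{contact} gives
\begin{gather}
\int_{\Omega(t)}\nabla\phi\cdot\nabla\psi=\int_\I\pa_t\eta\ \psi(x,h(t,x))\,dx\qquad\text{for all }\psi\in H^1(\Omega(t)),\label{P1}\\
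\sigma q'=g\eta+\phi|_{\Gamma(t)}-\phi_s\quad\text{in }\I,\qquad \sigma q(t,\pm1)=\mp\pa_t\eta(t,\pm1).\label{P2}
\end{gather}
By a \emph{regular solution} on $[0,T]$ we mean a solution of \eqref{P1}--\eqref{P2} with $h>h_w$ on $\overline\I$, $\phi(t)\in H^1(\Omega(t))$ for each $t$, and
\[
\eta\in C^2([0,T];H^{3/2+\delta}(\I))\cap C^3([0,T];H^1(\I)).
\]
Smooth solutions are regular. From now on we consider a regular solution with $\int_\I\eta=0$, and we write $\eta_j=\pa_t^j\eta$ and $q_j=\pa_t^jq$. Each $\eta_j$ has zero mean. By the chain rule, $q\in C^2_tC(\overline\I)\cap C^3_tL^2(\I)$ and
\begin{equation}\label{slope}
\eta_j'=b_jq_j+\rho_j,\qquad j=0,1,2,
\end{equation}
where
\[
b_0=\int_0^1G'(z_s+\theta q)\,d\theta,\quad b_1=b_2=G'(z),\quad \rho_0=\rho_1=0,\quad\rho_2=G''(z)q_1^2.
\]

\subsection{Fixed-boundary formulation}\label{sec-fixed}
Fix $\max h_w<y_1<y_2<\min h_s$ and a smooth function $\xi(y)$ equal to $0$ for $y\le y_1$ and to $1$ for $y\ge y_2$. Let $E:H^{3/2+\delta}(\I)\to H^{3/2+\delta}(\R)$ be a bounded linear extension operator, and let $\mathcal P$ be the Poisson extension to the lower half-plane. Following \cite{BCG}, we define on $\Omega_s$
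\begin{equation}\label{lift}
\bar\eta(x,y)=\xi(y)\,(\mathcal PE\eta)(x,y-h_s(x)),\qquad \varphi(x,y)=(x,y+\bar\eta(x,y)),
\end{equation}
and
\[
A=\det(D\varphi)\,D\varphi^{-1}D\varphi^{-T}=
\begin{pmatrix}1+\pa_y\bar\eta&-\pa_x\bar\eta\\[2pt]-\pa_x\bar\eta&\dfrac{1+(\pa_x\bar\eta)^2}{1+\pa_y\bar\eta}\end{pmatrix}.
\]
Until the end of Section \ref{sec-NL} we work on a time interval on which
\begin{equation}\label{small}
\E(t)\le\eps,
\end{equation}
where $\eps\in(0,1]$ is a small constant that will be decreased finitely many times.

\begin{lemma}\label{lem-A}
The map $\varphi$ is a $C^1$-diffeomorphism from $\overline{\Omega_s}$ onto $\overline{\Omega(t)}$. The symmetric matrix $A\in C^2_tX$ satisfies $\det A=1$, $\frac12\mathbb I\le A\le2\mathbb I$, $A=\mathbb I$ for $y\le y_1$, and
\begin{equation}\label{est-A}
\begin{gathered}
\|A\|_X+\|A^{-1}\|_X\lesssim1,\qquad\|\pa_tA\|_X\lesssim\|\eta_1\|_{H^{3/2+\delta}},\\
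\|\pa_t^2A\|_X\lesssim\|\eta_2\|_{H^{3/2+\delta}}+\|\eta_1\|^2_{H^{3/2+\delta}}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem-tech}, $X\subset C(\overline{\Omega_s})$ is a Banach algebra and $\|\nabla\pa_t^j\bar\eta\|_X\lesssim\|\eta_j\|_{H^{3/2+\delta}}$. In particular $\|\nabla\bar\eta\|_X\lesssim\sqrt\eps$. Hence $y\mapsto y+\bar\eta(x,y)$ has derivative close to $1$, and it maps $[h_w(x),h_s(x)]$ onto $[h_w(x),h(t,x)]$. This proves the first claim. The entries of $A$ and $A^{-1}$ are power series in $\nabla\bar\eta$ that converge in $X$, and $A=\mathbb I$ where $\nabla\bar\eta=0$. The remaining claims follow from this and the chain rule.
\end{proof}

We set $\Phi=\phi\circ\varphi-\phi_s$ and $\Phi_j=\pa_t^j\Phi$.

\begin{proposition}
We have $\Phi\in C^2_tH^1(\Omega_s)$. For $j=0,1,2$, all $\psi\in H^1(\Omega_s)$ and all $f\in H^1(\I)$,
\begin{gather}
\int_{\Omega_s}(A\nabla\Phi_j+F_j)\cdot\nabla\psi=\int_\I\eta_{j+1}\psi,\label{W1}\\
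\int_\I\big(\sigma q_jf'+g\eta_jf+\Phi_jf\big)+\langle\eta_{j+1},f\rangle_\pa=0,\label{W2}
\end{gather}
where $F_0=0$, $F_1=\pa_tA\nabla\Phi$ and $F_2=2\pa_tA\nabla\Phi_1+\pa_t^2A\nabla\Phi$. In particular, $f=1$ gives
\begin{equation}\label{mean}
\int_\I\Phi_j=-\eta_{j+1}(-1)-\eta_{j+1}(1).
\end{equation}
\end{proposition}
\begin{proof}
For $j=0$, change variables in \eqref{P1}, and integrate \eqref{P2} by parts against $f$. By the Lax--Milgram theorem, \eqref{W1} and \eqref{mean} with $j=0$ form an invertible linear problem for $\Phi\in H^1(\Omega_s)$. Its coefficients $A\in L^\infty$ and its datum $\eta_1\in H^1$ are $C^2$ in time, and therefore so is $\Phi$. Differentiating in time gives the cases $j=1,2$.
\end{proof}

\section{The energy-dissipation equality}\label{sec-ED}

The only quantity that we propagate in time is
\[
\Ly=\frac12\int_\I\big(g\eta_2^2+\sigma G'(z)q_2^2\big).
\]

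\begin{proposition}\label{prop-ED}
We have
\[
\frac{d}{dt}\Ly+\int_{\Omega_s}A\nabla\Phi_2\cdot\nabla\Phi_2+\langle\eta_3,\eta_3\rangle_\pa=\mathcal S,
\]
where
\[
\mathcal S=-\int_{\Omega_s}F_2\cdot\nabla\Phi_2-\sigma\int_\I\Big(\frac52G''(z)q_1q_2^2+G'''(z)q_1^3q_2\Big).
\]
\end{proposition}
\begin{proof}
Take $j=2$, with $\psi=\Phi_2$ in \eqref{W1} and $f=\eta_3$ in \eqref{W2}. Eliminating $\int_\I\Phi_2\eta_3$ gives
\[
\int_\I(g\eta_2\eta_3+\sigma q_2\eta_3')+\int_{\Omega_s}(A\nabla\Phi_2+F_2)\cdot\nabla\Phi_2+\langle\eta_3,\eta_3\rangle_\pa=0.
\]
Three time derivatives of $h'=G(z)$ give $\eta_3'=G'(z)q_3+3G''(z)q_1q_2+G'''(z)q_1^3$, so
\[
q_2\eta_3'=\frac12\pa_t\big(G'(z)q_2^2\big)+\frac52G''(z)q_1q_2^2+G'''(z)q_1^3q_2.\qedhere
\]
\end{proof}

\section{Energies and dissipations}\label{sec-comp}

For $j=0,1,2$ we put
\[
e_j=\|\eta_j\|_{H^1(\I)},\qquad d_j=\Big(\|\nabla\Phi_j\|_{L^2(\Omega_s)}^2+\langle\eta_{j+1},\eta_{j+1}\rangle_\pa\Big)^{1/2}.
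\]
By \eqref{small} and Sobolev embedding, $\|\eta'\|_{L^\infty}+\|\eta_1'\|_{L^\infty}\lesssim\sqrt\eps$. Thus $z$ and $z_s$ take values in a fixed compact subinterval of $(-1,1)$, on which each derivative of $G$ is bounded. Since $|q_1|\le|\eta_1'|$, the terms in \eqref{slope} satisfy
\begin{equation}\label{est-b}
1\le b_j\lesssim1,\qquad\|\rho_2\|_{L^2}\lesssim\sqrt\eps\,e_1.
\end{equation}

\subsection{Comparison of the time derivatives}
The next proposition is the main step of the proof.

\begin{proposition}\label{prop-chain}
We have $\|\Phi_j\|_{H^1(\Omega_s)}\lesssim d_j$ for $j=0,1,2$, and
\begin{equation}\label{chain}
e_0\lesssim d_0\lesssim e_1\lesssim d_1\lesssim e_2\lesssim d_2.
\end{equation}
Moreover, $d_1\lesssim\sqrt\eps$ and $\Ly\sim e_2^2$.
\end{proposition}
\begin{proof}
Let $c$ be the mean of $\Phi_j$ over $\Omega_s$. The Poincar\'e inequality gives $\|\Phi_j-c\|_{H^1}\lesssim d_j$. The trace inequality and \eqref{mean} then give $2|c|\le|\int_\I(\Phi_j-c)|+|\int_\I\Phi_j|\lesssim d_j$. Hence
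\begin{equation}\label{est-Phi}
\|\Phi_j\|_{H^{1/2}(\I)}\lesssim\|\Phi_j\|_{H^1(\Omega_s)}\lesssim d_j.
\end{equation}

Take $f=\eta_j$ in \eqref{W2} and substitute $q_j=(\eta_j'-\rho_j)/b_j$. As $\eta_j$ has zero mean,
\[
e_j^2\lesssim\int_\I\Big(\sigma\frac{(\eta_j')^2}{b_j}+g\eta_j^2\Big)
=\int_\I\Big(\sigma\frac{\rho_j\eta_j'}{b_j}-\Phi_j\eta_j\Big)-\langle\eta_{j+1},\eta_j\rangle_\pa
\lesssim(\|\rho_j\|_{L^2}+d_j)\,e_j.
\]
By \eqref{est-b}, this means that
\begin{equation}\label{half1}
e_0\lesssim d_0,\qquad e_1\lesssim d_1,\qquad e_2\lesssim d_2+\sqrt\eps\,e_1.
\end{equation}

Next let $j\in\{0,1\}$ and take $\psi=\Phi_j$ in \eqref{W1}. By \eqref{est-Phi} we get $\|\nabla\Phi_j\|_{L^2}^2\lesssim(e_{j+1}+\|F_j\|_{L^2})d_j$. We also have $\langle\eta_{j+1},\eta_{j+1}\rangle_\pa\lesssim e_{j+1}d_j$, and $\|F_1\|_{L^2}\lesssim\sqrt\eps\,d_0$ by \eqref{est-A}. Therefore
\begin{equation}\label{half2}
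d_0\lesssim e_1,\qquad d_1\lesssim e_2+\sqrt\eps\,d_0.
\end{equation}

Since $d_0\lesssim e_1\lesssim d_1$, the last term of \eqref{half2} can be absorbed for small $\eps$. Then $e_1\lesssim d_1\lesssim e_2$, so the last term of \eqref{half1} can be absorbed too. This proves \eqref{chain}, and $d_1\lesssim e_2\le\sqrt\eps$. Finally, $\|\rho_2\|_{L^2}\lesssim\sqrt\eps\,e_2$, so \eqref{slope} gives
\begin{equation}\label{q-L2}
\|q_j\|_{L^2}\sim e_j,\qquad j=0,1,2,
\end{equation}
for small $\eps$. In particular $\Ly\sim e_2^2$.
\end{proof}

\subsection{Higher regularity of the surface}

\begin{proposition}\label{prop-surf}
For $j=0,1,2$ we have $\|q_j\|_{H^{3/2}(\I)}+\|\eta_j\|_{H^{5/2}(\I)}\lesssim d_j$. Consequently $\E\sim e_2^2$.
\end{proposition}
\begin{proof}
By \eqref{W2}, $\sigma q_j'=g\eta_j+\Phi_j$ in $\I$. So \eqref{q-L2}, \eqref{est-Phi} and \eqref{chain} give
\[
\|q_j\|_{H^{3/2}}\lesssim\|q_j\|_{L^2}+\|q_j'\|_{H^{1/2}}\lesssim e_j+d_j\lesssim d_j.
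\]
In particular $\|q\|_{H^{3/2}}\lesssim1$. By Lemma \ref{lem-tech}(ii), $b_j$ and $G''(z)$ are then bounded in the algebra $H^{3/2}(\I)$, and $\|\rho_2\|_{H^{3/2}}\lesssim d_1^2\lesssim d_2$. Now \eqref{slope} gives $\|\eta_j'\|_{H^{3/2}}\lesssim d_j$. Lastly, $e_2^2\le\E\lesssim d_0^2+d_1^2+e_2^2\lesssim e_2^2$.
\end{proof}

\section{Elliptic estimates in \texorpdfstring{$\Omega_s$}{the stationary domain}}\label{sec-ell}

The results of Section \ref{sec-comp} bound every term of $\D$ by a multiple of $d_2^2$, except $\|\nabla\Phi_1\|_{H^1}^2$. The sole purpose of this section is to bound that term.

\subsection{Dirichlet problem in a square}
The following lemma and its proof are classical; see \cite{Bernstein}, \cite[Chapter 3]{LU} and \cite[Chapter 3]{Grisvard}. We include the argument in full.

\begin{lemma}\label{lem-square}
Let $Q=(0,\pi)^2$, and let $B$ be a symmetric matrix field on $Q$ with $B\ge K^{-1}\mathbb I$ and $\|B\|_{W^{1,r}(Q)}\le K$. If $v\in H^1_0(Q)$ and $\nabla\cdot(B\nabla v)=f\in L^2(Q)$, then $v\in H^2(Q)$ and $\|v\|_{H^2}\le C(K,r)\|f\|_{L^2}$.
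\end{lemma}
\begin{proof}
In this proof constants depend on $K$ and $r$. Let $Y\subset H^1_0(Q)$ be the closure in $H^2(Q)$ of the span of the functions $\sin kx\,\sin ly$, $k,l\ge1$. By Parseval's identity, $\Delta:Y\to L^2(Q)$ is an isomorphism, and
\[
\int_Q\det D^2w=\int_Q(w_{xx}w_{yy}-w_{xy}^2)=0\qquad\text{for }w\in Y.
\]
At a given point, write $D^2w=(M_{ik})$ in an orthonormal basis in which $B=\operatorname{diag}(\beta_1,\beta_2)$. Then
\[
\frac{(\operatorname{tr}BD^2w)^2}{\det B}-2\det D^2w=\frac{\beta_1}{\beta_2}M_{11}^2+\frac{\beta_2}{\beta_1}M_{22}^2+2M_{12}^2\gtrsim|D^2w|^2.
\]
Let $L=\nabla\cdot(B\nabla\,\cdot\,)$ and $r^*=2r/(r-2)$. Integrating over $Q$, we find
\[
\|D^2w\|_{L^2}\lesssim\|\operatorname{tr}BD^2w\|_{L^2}\lesssim\|Lw\|_{L^2}+\|\nabla B\|_{L^r}\|\nabla w\|_{L^{r^*}}.
\]
The embedding $H^1(Q)\subset L^{r^*}(Q)$ is compact, so $\|\nabla w\|_{L^{r^*}}\le\mu\|D^2w\|_{L^2}+C_\mu\|\nabla w\|_{L^2}$ for every $\mu>0$. Testing $Lw$ against $w$ gives $\|w\|_{H^1}\lesssim\|Lw\|_{L^2}$. Hence $\|w\|_{H^2}\lesssim\|Lw\|_{L^2}$ on $Y$.

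The same bound holds uniformly for the bounded operators $(1-\theta)\Delta+\theta L:Y\to L^2(Q)$, $0\le\theta\le1$, whose matrices satisfy hypotheses of the same form. The method of continuity \cite[Theorem 5.2]{GiT} states that, under such a uniform bound, $L$ is onto if $\Delta$ is. So $Lw=f$ for some $w\in Y$, and $w=v$ by uniqueness in $H^1_0(Q)$.
\end{proof}

\subsection{Dirichlet problem in \texorpdfstring{$\Omega_s$}{the stationary domain}}

\begin{lemma}\label{lem-dir}
If $v\in H^1_0(\Omega_s)$ and $\nabla\cdot(A\nabla v)=f\in L^2(\Omega_s)$, then $v\in H^2(\Omega_s)$ and $\|v\|_{H^2}\lesssim\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
Testing against $v$ gives $\|v\|_{H^1}\lesssim\|f\|_{L^2}$. Fix $y_0\in(\max h_w,y_1)$ and a smooth $\chi(y)$ equal to $0$ for $y\le y_0$ and to $1$ for $y\ge y_1$. Since $A=\mathbb I$ for $y\le y_1$,
\[
\nabla\cdot(A\nabla(\chi v))=\chi f+k,\qquad\Delta((1-\chi)v)=(1-\chi)f-k,
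\]
where $k=2\nabla\chi\cdot\nabla v+v\Delta\chi$ satisfies $\|k\|_{L^2}\lesssim\|f\|_{L^2}$.

The function $\chi v$ lies in $H^1_0(U)$, where $U=\Omega_s\cap\{y>y_0\}$. The map
\[
\Theta(x,y)=\pi\Big(\frac{x+1}2,\ \frac{y-y_0}{h_s(x)-y_0}\Big)
\]
is a smooth diffeomorphism from $\overline U$ onto $\overline Q$. It transforms the first equation into one with matrix $B=(D\Theta\,A\,D\Theta^T/\det D\Theta)\circ\Theta^{-1}$. By Lemma \ref{lem-A}, we may apply Lemma \ref{lem-square} with $K\lesssim1$. Thus $\|\chi v\|_{H^2}\lesssim\|f\|_{L^2}$.

The function $w=(1-\chi)v$ vanishes for $y\ge y_1$. So it lies in $H^1_0(\Omega')$, where $\Omega'$ is a fixed smooth domain obtained by rounding off the two corners of $\Omega_s$. On a bounded smooth domain, any $w\in H^1_0$ with $\Delta w\in L^2$ satisfies $\|w\|_{H^2}\lesssim\|\Delta w\|_{L^2}+\|w\|_{L^2}$ \cite[Theorem 8.12]{GiT}. This completes the proof.
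\end{proof}

\subsection{Estimates for the potential}

\begin{proposition}\label{prop-H2}
We have $\|\Phi\|_{H^2(\Omega_s)}+\|\Phi_1\|_{H^2(\Omega_s)}\lesssim e_2$.
\end{proposition}
\begin{proof}
Let $j\in\{0,1\}$ and $m(x,y)=\xi(y)\int_{-1}^x\eta_{j+1}$, so that $\|m\|_{H^2(\Omega_s)}\lesssim e_{j+1}$. Since $\eta_{j+1}$ has zero mean, $m$ vanishes on the wall, and so $\nabla^\perp m\cdot n=0$ there. On $\Gamma$ we have $\nabla^\perp m\cdot(-h_s',1)=\eta_{j+1}$. Put
\[
W=\nabla^\perp m-F_j,\qquad V=A\nabla\Phi_j-W.
\]
By Green's formula and \eqref{W1}, $\int_{\Omega_s}V\cdot\nabla\psi=0$ for all $\psi\in H^1(\Omega_s)$. Thus the extension of $V$ by zero is divergence free in $\R^2$, and it equals $\nabla^\perp v$ for some $v\in H^1_{\rm loc}(\R^2)$. The exterior of $\Omega_s$ is connected, so we may take $v=0$ there. Then $v\in H^1_0(\Omega_s)$.

Because $A$ is symmetric with determinant one, $A^{-1}a^\perp=(Aa)^\perp$ for all $a\in\R^2$. Hence
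\[
\nabla\Phi_j=(A\nabla v)^\perp+A^{-1}W,
\]
and taking the curl gives $\nabla\cdot(A\nabla v)=-\curl(A^{-1}W)$. Provided that $F_j\in H^1$, Lemma \ref{lem-dir}, Lemma \ref{lem-tech}(i) and \eqref{est-A} yield
\[
\|\nabla\Phi_j\|_{H^1}\lesssim\|v\|_{H^2}+\|W\|_{H^1}\lesssim\|W\|_{H^1}\lesssim e_{j+1}+\|F_j\|_{H^1}.
\]
For $j=0$ this reads $\|\nabla\Phi\|_{H^1}\lesssim e_1$. Then $\|F_1\|_{H^1}\lesssim\|\pa_tA\|_X\|\nabla\Phi\|_{H^1}\lesssim e_1$, and the case $j=1$ gives $\|\nabla\Phi_1\|_{H^1}\lesssim e_2+e_1$. We conclude by Proposition \ref{prop-chain}.
\end{proof}

\section{The source term in the energy-dissipation equality}\label{sec-NL}

\begin{proposition}\label{prop-S}
We have $|\mathcal S|\lesssim\sqrt\eps\,d_2^2$.
\end{proposition}
\begin{proof}
Recall that $d_0\lesssim d_1\lesssim d_2$ and $d_1\lesssim\sqrt\eps\le1$. By Proposition \ref{prop-surf} and \eqref{est-A},
\[
\|q_1\|_{L^\infty}+\|\pa_tA\|_{L^\infty}\lesssim d_1,\qquad\|q_2\|_{L^\infty}+\|\pa_t^2A\|_{L^\infty}\lesssim d_2+d_1^2\lesssim d_2.
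\]
Hence $\|F_2\|_{L^2}\lesssim d_1^2+d_2d_0\lesssim d_1d_2$, and $|\mathcal S|\lesssim d_1d_2^2+d_1^3d_2\lesssim\sqrt\eps\,d_2^2$.
\end{proof}

\section{Main results}\label{sec-main}

We now prove the detailed form of Theorem \ref{th-intro}, for the larger quantities
\[
\E_*=\E+\sum_{j=0}^1\Big(\|\pa_t^j\eta\|^2_{H^{5/2}(\I)}+\|\pa_t^j\Phi\|^2_{H^2(\Omega_s)}\Big),\qquad
\D_*=\D+\|\pa_t^2\eta\|^2_{H^{5/2}(\I)}.
\]

\begin{theorem}\label{th-main}
There are $\eps_0,\lambda,C>0$ such that, for any $T>0$, every regular solution on $[0,T]$ with $\int_\I\eta=0$ and $\E(0)\le\eps_0$ satisfies \eqref{small} and
\begin{equation}\label{final}
e^{\lambda t}\E_*(t)+\int_0^te^{\lambda\tau}\D_*(\tau)\,d\tau\le C\|\pa_t^2\eta(0)\|^2_{H^1(\I)}
\end{equation}
for all $t\in[0,T]$.
\end{theorem}
\begin{proof}
Fix $\eps$ so small that all the previous results hold and Proposition \ref{prop-S} gives $|\mathcal S|\le\frac14d_2^2$. Let $\eps_0<\eps$. Since $\E$ is continuous, there is a largest $T_*\in(0,T]$ such that \eqref{small} holds on $[0,T_*]$. On this interval, Propositions \ref{prop-chain}, \ref{prop-surf} and \ref{prop-H2} give
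\begin{equation}\label{equiv}
\E_*\sim e_2^2\sim\Ly\lesssim d_2^2\sim\D_*.
\end{equation}
Choose a constant $\lambda>0$ such that $\lambda\Ly\le\frac18d_2^2$. Proposition \ref{prop-ED} and $A\ge\frac12\mathbb I$ then give
\[
\frac{d}{dt}\Ly+\lambda\Ly+\frac18d_2^2\le0.
\]
Multiplying by $e^{\lambda t}$, integrating and using \eqref{equiv}, we obtain \eqref{final} on $[0,T_*]$, with $C$ independent of $T_*$ and $\eps_0$. In particular $\E(T_*)\le C\eps_0$. We choose $\eps_0$ so that also $C\eps_0<\eps$. The continuity of $\E$ then forces $T_*=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-intro}]
We have $\|\pa_t^2\eta(0)\|_{H^1}^2\le\E_\parallel(0)\le\E(0)$ and
\[
\int_{\Omega(t)}|u|^2+\sum_\pm(\pa_t\eta)^2(t,\pm1)=\int_{\Omega_s}A\nabla\Phi\cdot\nabla\Phi+\langle\eta_1,\eta_1\rangle_\pa\sim d_0^2\lesssim\E.
\]
Both estimates therefore follow from \eqref{final}.
\end{proof}

\appendix

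\section{Technical estimates}\label{app}

\begin{lemma}\label{lem-tech}
The following statements hold.
\begin{enumerate}
\item[(i)] $X$ is a Banach algebra embedded in $C(\overline{\Omega_s})$, and $\|fv\|_{H^1(\Omega_s)}\lesssim\|f\|_X\|v\|_{H^1(\Omega_s)}$.
\item[(ii)] $H^{3/2}(\I)$ is a Banach algebra. If $N$ is smooth on a compact interval $J$ and $f\in H^{3/2}(\I)$ takes values in $J$, then $\|N(f)\|_{H^{3/2}}\le C(N,J)(1+\|f\|_{H^{3/2}})^2$.
\item[(iii)] The linear map $\eta\mapsto\bar\eta$ in \eqref{lift} is bounded from $H^{3/2+\delta}(\I)$ to $W^{2,r}(\Omega_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use the product rule, H\"older's inequality, and the embeddings $W^{1,r}(\Omega_s)\subset C(\overline{\Omega_s})$ and $H^1(\Omega_s)\subset L^{2r/(r-2)}(\Omega_s)$.

(ii) Multiplication by a function in $H^1(\I)$ is bounded on $L^2$ and on $H^1$. By interpolation, $\|ab\|_{H^{1/2}}\lesssim\|a\|_{H^1}\|b\|_{H^{1/2}}$. Apply this to $(fk)'=fk'+kf'$ and to $(N(f))'=N'(f)f'$, noting that $\|N'(f)\|_{H^1}\le C(N,J)(1+\|f\|_{H^1})$.

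(iii) Let $R=\max(h_s-h_w)$ and $S=\R\times(-R,0)$. The Fourier transform of $\mathcal Pf$ in $x$ is $e^{y|\zeta|}\hat f(\zeta)$, and $\int_{-R}^0e^{2y|\zeta|}dy\lesssim(1+|\zeta|)^{-1}$. By Plancherel's theorem, $\mathcal P:H^{k-1/2}(\R)\to H^k(S)$ is bounded for $k=2,3$. By interpolation, it maps $H^{3/2+\delta}(\R)$ boundedly into $H^{2+\delta}(S)\subset W^{2,r}(S)$. The smooth shear $(x,y)\mapsto(x,y-h_s(x))$ and multiplication by $\xi$ preserve $W^{2,r}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambrose} D. M. Ambrose, \emph{The zero surface tension limit of two-dimensional interfacial Darcy flow}, J. Math. Fluid Mech. \textbf{16} (2014), 105--143.

\bibitem{Bernstein} S. Bernstein, \emph{Sur la g\'en\'eralisation du probl\`eme de Dirichlet (deuxi\`eme partie)}, Math. Ann. \textbf{69} (1910), 82--136.

\bibitem{BCG} E. Bocchi, \'A. Castro and F. Gancedo, \emph{Global-in-time estimates for the 2D one-phase Muskat problem with contact points}, arXiv:2502.19286.

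\bibitem{ES} J. Escher and G. Simonett, \emph{Classical solutions for Hele-Shaw models with surface tension}, Adv. Differential Equations \textbf{2} (1997), 619--642.

\bibitem{Finn} R. Finn, \emph{Equilibrium Capillary Surfaces}, Springer, 1986.

\bibitem{GiT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{GT1} Y. Guo and I. Tice, \emph{Stability of contact lines in fluids: 2D Stokes flow}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 767--854.

\bibitem{GT2} Y. Guo and I. Tice, \emph{Stability of contact lines in fluids: 2D Navier--Stokes flow}, J. Eur. Math. Soc. \textbf{26} (2024), 1445--1557.

\bibitem{GTWYZ} Y. Guo, I. Tice, L. Wu, X. Yang and Y. Zheng, \emph{Global well-posedness of contact lines: 2D Navier--Stokes flow}, arXiv:2407.17895.

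\bibitem{GTY} Y. Guo, I. Tice and X. Yang, \emph{Asymptotic stability of capillary surfaces in three dimensions}, arXiv:2611.40143.

\bibitem{HLS} T. Y. Hou, J. S. Lowengrub and M. J. Shelley, \emph{Removing the stiffness from interfacial flows with surface tension}, J. Comput. Phys. \textbf{114} (1994), 312--338.

\bibitem{KM} H. Kn\"upfer and N. Masmoudi, \emph{Darcy's flow with prescribed contact angle: well-posedness and lubrication approximation}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 589--646.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Nguyen} H. Q. Nguyen, \emph{On well-posedness of the Muskat problem with surface tension}, Adv. Math. \textbf{374} (2020), 107344.

\bibitem{ZT} Y. Zheng and I. Tice, \emph{Local well posedness of the near-equilibrium contact line problem in 2-dimensional Stokes flow}, SIAM J. Math. Anal. \textbf{49} (2017), 899--953.

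\end{thebibliography}

\end{document}
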